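\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\par\medskip}
\def\m{\mathcal M}
\def\n{\mathcal N}
\def\a{\mathcal A}
\def\z{\mathcal Z}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\bA{\mathbf A}
\def\bS{\mathbf S}
\def\bT{\mathbf T}
\def\bc{\mathbf c}

\title{Exact multivariable Schur-Horn and carpenter theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when joint majorization describes the diagonals of a tuple of commuting hermitian operators in a type II$_1$ factor. For any masa in a factor with separable predual, it does so if and only if the tuple is diagonalizable or its joint spectrum lies on a line. Without separability there is exactly one further case, which depends only on the masa. In particular, we prove the multivariable carpenter conjecture of Massey and Ravichandran. We also show that every majorized tuple becomes an exact diagonal after an arbitrarily small contraction towards its trace. In the separable case, we identify the tuples that are diagonals of every commuting tuple majorizing them.
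\end{abstract}

\tableofcontents

\section{Introduction}

By the theorem of Schur and Horn, a real vector is the diagonal of a hermitian matrix with given eigenvalues precisely when the eigenvalues majorize it. Arveson and Kadison \cite{ArvKad} proposed a version of this result for type II$_1$ factors, extending Kadison's carpenter problem \cite{KadPyth} on diagonals of projections. After partial results in \cite{ArMaSH,BhaRav,DFHS}, a proof was given by Ravichandran \cite{Rav}. This paper concerns the same question for several commuting operators.

Throughout, $\m$ is a type II$_1$ factor with trace $\tau$, $\a\subset\m$ is a masa, and $E$ is the trace preserving conditional expectation onto $\a$. For an $n$-tuple $\bS=(S_1,\dots,S_n)$ of commuting hermitians in $\m$, let $\mathcal U(\bS)$ be its joint unitary orbit and $\mathcal O(\bS)$ the norm closure of this orbit. The elements of $E(\mathcal O(\bS))$ are the \emph{diagonals} of $\bS$.

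\begin{definition}[Joint majorization, \cite{ArMas08,MR}]
We write $\bA\prec\bS$ if $\bA=\Delta(\bS)$ for some doubly stochastic (that is, linear, unital, positive and trace preserving) map $\Delta$ on $\m$. We put
\[\mathcal K(\bS)=\{\bA\in\a^n:\ \bA\prec\bS\}.\]
\end{definition}

Every diagonal of $\bS$ lies in $\mathcal K(\bS)$, and the multivariable Schur-Horn problem asks about the converse. The main theorem of Massey and Ravichandran \cite{MR} says that $\bA\in\mathcal K(\bS)$ is a diagonal of $\bS$ when \emph{both} tuples have finite joint spectrum. They deduce that $E(\mathcal U(\bS))$ is always norm dense in $\mathcal K(\bS)$, and they give an example with $E(\mathcal O(\bS))\neq\mathcal K(\bS)$. Approximate results for normal operators were obtained independently by Kennedy and Skoufranis \cite{KenSko}. Later, Wen, Fang and Yao \cite{WFY} proved that any $Y_1,\dots,Y_n\in\m$ admit a finite partition of the identity $\{P_i\}$ with $P_iY_jP_i=\tau(Y_j)P_i$. By a reduction in \cite{MR}, this settles the case where only $\bA$ has finite spectrum. Recently Bisch and C\'aceres \cite{BisCac} proved a one variable carpenter theorem with a subfactor in place of the masa.

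For a general masa, these works leave the problem open when $\bA$ has diffuse spectral measure, even if $\bS$ is a pair of projections. Our main result decides the equality $E(\mathcal O(\bS))=\mathcal K(\bS)$ for every factor, masa and tuple. Call $\bS$ \emph{diagonalizable} if its joint spectral measure is purely atomic. Call $\a$ \emph{large} if $\{H\}'\cap\m$ is of type II$_1$ for every hermitian $H\in\a$.

\begin{theorem}[The multivariable Schur-Horn theorem]\label{main}
Let $\bS$ be an $n$-tuple of commuting hermitians in $\m$. The identity
\[E(\mathcal O(\bS))=\{\bA\in\a^n:\ \bA\prec\bS\}\]
holds if and only if at least one of the following is true:
\begin{enumerate}
\item $\bS$ is diagonalizable;
\item the joint spectrum of $\bS$ lies on an affine line in $\R^n$;
\item the masa $\a$ is large.
\end{enumerate}
\end{theorem}

If $\m$ has separable predual, then $\a$ has a single hermitian generator and the third case does not occur. At the other extreme, every masa in a tracial ultrapower $\m^\omega$ is large. Indeed, each hermitian there is unitarily equivalent to one in the first leg of a copy of $\mathcal R\overline\otimes\mathcal R$, where $\mathcal R$ is the hyperfinite II$_1$ factor. The sufficiency of the second condition is Ravichandran's theorem. We do not use it, and our argument gives another proof.

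The first case yields the statement conjectured in \cite{MR}, where it was proved approximately, and exactly for tuples with finite spectrum.

\begin{theorem}[The multivariable carpenter theorem]\label{carp}
For any positive contractions $A_1,\dots,A_n\in\a$ there are commuting projections $P_1,\dots,P_n\in\m$ with $E(P_i)=A_i$ for all $i$. If $A_1+\dots+A_n\le I$, the projections can be chosen mutually orthogonal.
\end{theorem}

When the identity in Theorem \ref{main} fails, it can only fail at the ends of the rays in $\mathcal K(\bS)$ that start from $\tau(\bS)I$. The next result makes the approximate theorem of \cite{MR} exact away from these points, and it needs no closure of the orbit.

\begin{theorem}[Interior diagonals]\label{interior}
Let $\bS$ be any $n$-tuple of commuting hermitians in $\m$, let $\bA\in\mathcal K(\bS)$ and let $0\le t<1$. Then there is a unitary $U\in\m$ such that
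\[E(U\bS U^*)=t\bA+(1-t)\,\tau(\bS)I.\]
\end{theorem}

One may also fix the diagonal and let the majorizing tuple vary.

\begin{theorem}[Universal diagonals]\label{universal}
Let $\bA$ be an $n$-tuple of hermitians in $\a$. If $\bA'\cap\m$ is of type II$_1$, then $\bA\in E(\mathcal O(\bS))$ for every tuple $\bS$ of commuting hermitians with $\bA\prec\bS$. The converse holds if $n\ge2$ and $\m$ has separable predual.
\end{theorem}

\begin{remark}[Notation]\rm
Maps are applied to tuples entry by entry. We write $\sigma(\bS)$ for the joint spectrum of $\bS$ and $\nu_\bS$ for its scalar spectral measure, so that $\tau(f(\bS))=\int f\,d\nu_\bS$. Tuples in an abelian von Neumann algebra are regarded as vector valued functions, and $|\cdot|$ is the pointwise Euclidean norm. A partition of a projection is a decomposition into mutually orthogonal projections. A finite von Neumann algebra is of type II$_1$ if it has no nonzero type I summand; it need not be a factor.
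\end{remark}

\subsection{The source of the obstructions}

Since $E$ is an orthogonal projection for $\|\cdot\|_2$, we have
\begin{equation}\label{pyth}
E(T)=A\ \text{ and }\ \|T\|_2=\|A\|_2\quad\Longrightarrow\quad T=A .
\end{equation}
So prescribing a diagonal can force a solution to commute with part of $\a$. In the counterexample of \cite{MR} it must commute with all of $\a$.

Our results show that an obstruction always involves a relative commutant with a type I part. A relation $\bA\prec\bS$ is implemented by a family of probability measures on $\R^n$, and the affine hulls of their supports generate a subalgebra of $\a$. Theorem \ref{criterion} says that $\bA$ is a diagonal of $\bS$ whenever the commutant of this subalgebra is of type II$_1$. In the other direction, repeated ham sandwich cuts produce a diagonal that forces an abelian corner in the commutant, in every case not listed in Theorem \ref{main}.

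\subsection{Outline of the paper}

Section \ref{sec2} translates majorization into the language of Markov kernels. Section \ref{sec3} contains the positive results. We first realize diagonals that are close to central elements, and then reduce to this case by cutting the masa into countably many pieces. Section \ref{sec4} proves the converse assertions of Theorems \ref{main} and \ref{universal} and closes with some remarks on what is left open.

\section{Joint majorization and Markov kernels}\label{sec2}

The set $\mathcal O(\bS)$ consists of the commuting hermitian tuples $\bT$ with $\nu_\bT=\nu_\bS$. Indeed, norm limits preserve commutativity and moments. Conversely, one can cut the common spectrum into small Borel sets and match the spectral projections by a unitary. If $\bS$ is diagonalizable, matching the eigenprojections gives $\mathcal O(\bS)=\mathcal U(\bS)$. For $\bT\in\mathcal O(\bS)$, the expectation onto $W^*(\bS)$ followed by $f(\bS)\mapsto E(f(\bT))$ is doubly stochastic. Hence $E(\mathcal O(\bS))\subset\mathcal K(\bS)$.

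Identify $(\a,\tau)$ with $L^\infty(X,\mu)$ for a probability space $(X,\mu)$, which need not be standard.

\begin{definition}
A \emph{kernel from $\bA\in\a^n$ to $\bS$} is a measurable family $\kappa=(\kappa_x)_{x\in X}$ of Borel probability measures on $\sigma(\bS)$ such that
\[\int y\,d\kappa_x(y)=\bA(x)\ \text{ a.e.}\qquad\text{and}\qquad\int_X\kappa_x\,d\mu(x)=\nu_\bS .\]
For bounded Borel $f$, we denote by $\kappa(f)\in\a$ the function $x\mapsto\int f\,d\kappa_x$.
\end{definition}

The following is a form of the classical description of the Choquet order by dilations; see \cite{Strassen,ArMas08}.

\begin{lemma}\label{kernel}
We have $\bA\prec\bS$ if and only if there is a kernel from $\bA$ to $\bS$. In that case $\kappa_x$ can be chosen as a Borel function of $\bA(x)$.
\end{lemma}
\begin{proof}
Given $\kappa$, the map $f(\bS)\mapsto\kappa(f)$ is well defined, unital, positive and trace preserving on $W^*(\bS)$. Composing it with the expectation onto $W^*(\bS)$ gives $\bA\prec\bS$.

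Conversely, let $\Delta$ be doubly stochastic with $\Delta(\bS)=\bA$. Then $f\mapsto E_{W^*(\bA)}(\Delta(f(\bS)))$ is a unital positive map from $C(\sigma(\bS))$ to $W^*(\bA)=L^\infty(\R^n,\nu_\bA)$. Choose Borel representatives on a countable dense rational subspace and apply the Riesz theorem at almost every point. The resulting measures have the required properties.
\end{proof}

Given a kernel $\kappa$, let $V(x)$ be the affine hull of the support of $\kappa_x$. Let $C(x)$ be the covariance matrix of $\kappa_x$, let $\Pi(x)$ be the orthogonal projection of $\R^n$ onto its range, and put $\mathbf b(x)=(1-\Pi(x))\bA(x)$. Then
\[V(x)=\{y\in\R^n:\ (1-\Pi(x))y=\mathbf b(x)\},\]
and $V(x)$ in turn determines $\Pi(x)$ and $\mathbf b(x)$. Let $\mathcal V_\kappa\subset\a$ be the unital von Neumann algebra generated by the entries of $\Pi$ and $\mathbf b$. Let $P_\kappa\in\mathcal V_\kappa$ be the indicator of $\{\Pi\neq0\}$, the set where $\kappa_x$ is not a point mass. We define
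\[\n_\kappa=(\mathcal V_\kappa'\cap\m)P_\kappa .\]

For each $d\ge1$, fix unit vectors $w_0,\dots,w_d\in\R^d$ forming a regular simplex centred at $0$. The barycentric coordinates of $y\in\R^d$ are
\begin{equation}\label{bary}
\lambda_j(y)=\frac{1+d\,\langle w_j,y\rangle}{d+1},\qquad\sum_j\lambda_j(y)=1,\qquad\sum_j\lambda_j(y)w_j=y .
\end{equation}
They are nonnegative when $|y|\le1/d$.

\begin{lemma}\label{tilt}
Let $\rho$ be a probability measure on $\R^n$ with barycentre $a$ and support of diameter at most $D$. Let $r>0$, and suppose that the covariance $C$ of $\rho$ has rank $d\ge1$ and that its nonzero eigenvalues are at least $rD$. Let $J$ be a linear isometry of $\R^d$ onto the range of $C$. With $C^{-1}$ taken on this range, the formula
\[d\rho^j(y)=\big(1+r\langle C^{-1}Jw_j,\,y-a\rangle\big)\,d\rho(y),\qquad0\le j\le d,\]
defines probability measures with barycentres $a+rJw_j$, and their average is $\rho$.
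\end{lemma}
\begin{proof}
The densities are nonnegative because $|C^{-1}Jw_j|\le1/(rD)$ and $|y-a|\le D$ on the support. The rest follows from $\int(y-a)\,d\rho=0$, $\int(y-a)(y-a)^t\,d\rho=C$ and $\sum_jw_j=0$.
\end{proof}

\section{Exact Schur-Horn theorems in type II$_1$ factors}\label{sec3}

In Sections \ref{tools} and \ref{core}, $\n$ is a type II$_1$ von Neumann algebra with a faithful normal tracial state $\tau$, centre $\z$ and centre valued trace $\Theta$. There $\a$ denotes a masa of $\n$ and $E$ the trace preserving expectation onto it. Since $\z\subset\a$, we have $\Theta\circ E=\Theta$. Readers interested only in the first two cases of Theorem \ref{main}, or in Theorems \ref{carp} and \ref{interior}, may take $\n$ to be a factor and $\Theta=\tau$.

Two projections in $\n$ are equivalent, and then unitarily equivalent, exactly when $\Theta$ agrees on them. We also use a theorem of Kadison \cite{KadDiag}: for every $m$, the identity has a partition into $m$ equivalent projections belonging to $\a$.

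\subsection{Splitting, averaging and rotating}\label{tools}

The first lemma is a centre valued Lyapunov theorem. It is proved by the usual extreme point argument; compare \cite{AkeAnd}.

\begin{lemma}\label{split}
Let $\bT$ be a $d$-tuple of hermitians in $\n$, let $Q\in\n$ be a projection, and let $z_1,\dots,z_k\in\z$ be positive with sum $I$. There is a partition $Q=Q_1+\dots+Q_k$ such that
\[\Theta(Q_i)=z_i\,\Theta(Q),\qquad\Theta(\bT Q_i)=z_i\,\Theta(\bT Q),\qquad1\le i\le k .\]
\end{lemma}
\begin{proof}
It suffices to find $Q_1$. One then continues inside $Q-Q_1$ with the weights $z_i/(1-z_1)$, taken to be $1/(k-1)$ where $z_1=1$. Put $T_0=I$. The set
\[\{B\in\n:\ 0\le B\le Q,\ \ \Theta(T_lB)=z_1\Theta(T_lQ)\text{ for }0\le l\le d\}\]
is convex and weak* compact, and it contains $z_1Q$. Let $B$ be an extreme point. If $B$ is not a projection, it has a spectral projection $R\neq0$ with $\varepsilon R\le BR\le(1-\varepsilon)R$ for some $\varepsilon>0$. Partition $R$ into equivalent projections $R_1,\dots,R_{d+2}$. The equations $\sum_is_i\Theta(T_lR_i)=0$, for $0\le l\le d$, form a real linear system with more unknowns than equations. Solving it pointwise and measurably gives hermitian $s_i\in\z$ with $\sum_i s_i^2=I$. Then $Y=\sum_i s_iR_i$ satisfies $-R\le Y\le R$ and $\Theta(Y^2)=\Theta(R)/(d+2)\ne0$. Both $B\pm\varepsilon Y$ belong to our set, a contradiction. So $Q_1=B$ is a projection.
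\end{proof}

The second lemma is an elementary instance of the asymptotic orthogonalization studied by Popa \cite{Popa}.

\begin{lemma}\label{average}
Let $\mathcal Y\subset\n$ be finite, let $d\ge1$ and $\varepsilon>0$. There are unitaries $W_0,\dots,W_d\in\n$ with
\[\|E(W_jYW_k^*)-\delta_{jk}\Theta(Y)\|_2<\varepsilon,\qquad Y\in\mathcal Y,\quad0\le j,k\le d .\]
\end{lemma}
\begin{proof}
We may assume that $\mathcal Y$ consists of contractions. Fix $m$. By Kadison's theorem we can write $\n=M_m(\n_0)$ with the diagonal matrix units in $\a$, so that all elements of $\a$ are diagonal matrices. Give $\n_0$ the normalized trace, let $\Theta_0$ be its centre valued trace, and identify its centre with $\z$. For $Y=(Y_{ab})\in\mathcal Y$ we have
\[\Theta(Y)=\frac1m\sum_a\Theta_0(Y_{aa}),\qquad\sum_{a,b}\|Y_{ab}\|_2^2\le m .\]
By Dixmier's averaging theorem, applied to finitely many operators at once, there is a finitely valued random unitary $v\in\n_0$ such that
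\[\|\mathbb E[vY_{aa}v^*]-\Theta_0(Y_{aa})\|\le m^{-1/2}\qquad\text{for all }a\text{ and all }Y\in\mathcal Y.\]
Here $\mathbb E$ denotes the probabilistic mean. For $0\le j\le d$ and $1\le a\le m$, let $v_{ja}$ be a copy of $v$ and let $\zeta_{ja}$ be uniform on the unit circle, all independent. With $\omega=e^{2\pi i/m}$, the matrices $W_j=(m^{-1/2}\omega^{pa}\zeta_{ja}v_{ja})_{p,a}$ are unitary. The $p$-th diagonal entry of $W_jYW_k^*$ is
\[\frac1m\sum_{a,b}\omega^{p(a-b)}\,\zeta_{ja}\overline{\zeta_{kb}}\;v_{ja}Y_{ab}v_{kb}^* .\]
Its mean is within $m^{-1/2}$ of $\delta_{jk}\Theta(Y)$.

After subtracting their means, the summands are pairwise orthogonal as random vectors in $L^2(\n_0)$. Indeed, those with $(j,a)\ne(k,b)$ carry distinct nontrivial characters of the phases, while the others involve no phases and are independent. So the entry has variance at most $m^{-2}\sum_{a,b}\|Y_{ab}\|_2^2\le1/m$. Since $E$ factors through the compression to the diagonal,
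\[\mathbb E\,\|E(W_jYW_k^*)-\delta_{jk}\Theta(Y)\|_2^2\le2/m .\]
Sum over $j,k,Y$ and take $m$ large.
\end{proof}

\begin{lemma}\label{rotate}
For each $d\ge1$ there is $\eta=\eta_d\in(0,\frac1{6d}]$ with the following property. Consider arrays $t=(t_{jk})_{j,k=0}^d$ of vectors in $\C^d$ with $t_{kj}=\overline{t_{jk}}$ and $|t_{jk}-\delta_{jk}w_j|\le2\eta$. There is a unit vector $h=h(t)\in\R^{d+1}$, depending continuously on $t$, such that $\sum_{j,k}h_jh_kt_{jk}=0$.
\end{lemma}
\begin{proof}
The map $(h,t)\mapsto\sum h_jh_kt_{jk}\in\R^d$ is smooth. It vanishes at $h=(d+1)^{-1/2}(1,\dots,1)$, $t_{jk}=\delta_{jk}w_j$. At this point its derivative along the unit sphere is $\xi\mapsto2(d+1)^{-1/2}\sum_j\xi_jw_j$, an isomorphism of $\{\xi:\sum_j\xi_j=0\}$ onto $\R^d$. Apply the implicit function theorem.
\end{proof}

\subsection{Nearly central diagonals}\label{core}

Let $\bA\in\a^d$ and $\bT\in\n^d$ be hermitian tuples and put $\eta=\eta_d$. The entries of $\bT$ are \emph{not} assumed to commute. This matters, because we shall compress $\bT$ repeatedly.

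For a projection $P\in\a$, the \emph{mean of $\bA$ on $P$} is the central tuple $\bc=\Theta(\bA P)/\Theta(P)$, taken to be $0$ where $\Theta(P)$ vanishes. If the values of $\bA$ on $P$ lie in a closed ball, so do the values of $\bc$ on the central support of $P$.

\begin{definition}\label{surround}
Let $P\in\a$ be a projection and let $\bc$ be the mean of $\bA$ on $P$. We say that $\bT$ \textbf{surrounds} $\bA$ on $P$ if there are a number $r>0$ and a partition $P=Q_0+\dots+Q_d$ into equivalent projections of $\n$ such that
\[|\bA-\bc|\le\eta r\ \text{ on }P,\qquad\Theta(\bT Q_j)=(\bc+rw_j)\,\Theta(Q_j),\quad0\le j\le d .\]
\end{definition}

Suppose that $P\le P'$ for a projection $P'\in\a$. The condition is then unchanged if $\n,\bT,\bA$ are replaced by $P'\n P'$, $P'\bT P'$, $\bA P'$. This is because the corner has centre $\z P'$, and for $Y\in P'\n P'$ either centre valued trace of $Y$ vanishes exactly when $\tau(zY)=0$ for all $z\in\z$.

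\begin{proposition}\label{local}
If $\bT$ surrounds $\bA$ on $I$, there is a unitary $U\in\n$ with $E(U\bT U^*)=\bA$.
\end{proposition}

We shall correct the diagonal on a fixed fraction of the identity and iterate, as is done in \cite{MR} for scalar diagonals. The correction is a rotation with coefficients in $\a$, which extends the $2\times2$ rotation of \cite{Rav}. The point of Definition \ref{surround} is that it involves only traces of $\bT$, so it can be restored on the uncorrected part.

\begin{lemma}\label{step}
Suppose that $\bT$ surrounds $\bA$ on $I$. There are a unitary $U\in\n$ and a projection $F\in\a$ with $\tau(F)\ge\frac1{4(d+1)}$ such that
\begin{enumerate}
\item $E(U\bT U^*)F=\bA F$;
\item $I-F$ has a finite partition into projections of $\a$, on each of which $U\bT U^*$ surrounds $\bA$.
\end{enumerate}
\end{lemma}
\begin{proof}
Subtract $\bc$ from both tuples and divide by $r$. We may thus assume that
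\[|\bA|\le\eta,\qquad\Theta(\bT Q_j)=w_j\Theta(Q_j),\qquad\Theta(\bA)=\Theta(\bT)=0 .\]
By Lemma \ref{split}, write $Q_j=Q_j'+Q_j''$ with
\[\Theta(Q_j')=\Theta(Q_j'')=\frac1{2(d+1)},\qquad\Theta(\bT Q_j')=\Theta(\bT Q_j'')=\frac{w_j}{2(d+1)} .\]
Put $Q'=\sum_jQ_j'$. After conjugating $\bT$ and these projections by a unitary, we may assume that $P:=Q_0'$ lies in $\a$.

\medskip
\noindent\textbf{Step 1: correcting the diagonal.} Choose partial isometries $V_j$ with $V_j^*V_j=Q_j'$ and $V_jV_j^*=P$. The centre valued trace of $V_j\bT V_j^*$ in $P\n P$ is $w_jP$. Apply Lemma \ref{average} in $P\n P$ to the entries of all the tuples $V_j\bT V_k^*$, and replace $V_j$ by $W_jV_j$. In this way we make
\[\mathbf t_{jk}:=E(V_j\bT V_k^*)\]
as close to $\delta_{jk}w_jP$ in $\|\cdot\|_2$ as we wish. By Chebyshev's inequality, we may assume that there is a projection $F\le P$ in $\a$, with $\tau(F)\ge\tau(P)/2$, on which $|\mathbf t_{jk}-\delta_{jk}w_j|\le\eta$ for all $j,k$.

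On $F$, the array $(\mathbf t_{jk}-\delta_{jk}\bA)$ satisfies the hypothesis of Lemma \ref{rotate} pointwise. We obtain hermitian $H_0,\dots,H_d\in\a P$ with
\[\sum_jH_j^2=P,\qquad\sum_{j,k}H_jH_k\,\mathbf t_{jk}\,F=\bA F,\]
where on $P-F$ we take $(H_0,\dots,H_d)=(1,0,\dots,0)$. Put $W=\sum_jH_jV_j\in Q'\n Q'$. Since $V_jV_k^*=\delta_{jk}P$, we have $WW^*=P$. By finiteness, $W$ extends to a unitary of $Q'\n Q'$. Adding $I-Q'$ gives a unitary $U_1\in\n$ with $PU_1=W$. The tuple $\bT_1=U_1\bT U_1^*$ satisfies
\[E(\bT_1)F=E(W\bT W^*)F=\bA F,\qquad\Theta(\bT_1Q_j'')=\frac{w_j}{2(d+1)} .\]

\medskip
\noindent\textbf{Step 2: a simplex on the complement.} Put $G=I-F$ and $g=\Theta(G)$, so that $\frac12\le g\le1$. Let $\bc'$ be the mean of $\bA$ on $G$. Since $\Theta(\bT_1)=\Theta(\bA)$ and $\Theta(\bT_1F)=\Theta(\bA F)$, we get $\Theta(\bT_1G)=g\bc'$. As $\sum_jw_j=0$, also $\Theta(\bT_1(Q'-F))=g\bc'$.

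Split $Q'-F$ by Lemma \ref{split}, using $\bT_1$ and $d+1$ equal weights, and add the $j$-th piece to $Q_j''$. This gives a partition $G=R_0+\dots+R_d$ with
\begin{equation}\label{Rj}
\Theta(R_j)=\frac g{d+1},\qquad\Theta(\bT_1R_j)=\Big(\bc'+\frac{w_j}{2g}\Big)\frac g{d+1} .
\end{equation}

\medskip
\noindent\textbf{Step 3: restoring the hypothesis.} Take a finite partition $G=\sum_iP_i$ in $\a$ such that the values of $\bA$ on each $P_i$ lie in a closed ball of diameter $\eta^2$. Let $\bc_i$ be the mean of $\bA$ on $P_i$. Then $|\bA-\bc_i|\le\eta^2$ on $P_i$, and $|\bc_i|,|\bc'|\le\eta$. The central tuples
\[\mathbf y_{ik}=2g\,(\bc_i+\eta w_k-\bc'),\qquad0\le k\le d,\]
satisfy $|\mathbf y_{ik}|\le6\eta\le1/d$. Hence the central elements $z_{ik}^j=g^{-1}\Theta(P_i)\lambda_j(\mathbf y_{ik})$ are positive. We have
\[\sum_{i,k}\Theta(P_i)=(d+1)g,\qquad\sum_{i,k}\Theta(P_i)\,\mathbf y_{ik}=0,\]
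so Eq. \eqref{bary} gives $\sum_{i,k}z_{ik}^j=I$ for each $j$.

Use Lemma \ref{split} to split $R_j$ into projections $R_{ik}^j$ with these weights, and set $Q_{ik}=\sum_jR_{ik}^j$. By Eqs. \eqref{bary} and \eqref{Rj},
\[\Theta(Q_{ik})=\frac{\Theta(P_i)}{d+1},\qquad
\Theta(\bT_1Q_{ik})=\Big(\bc'+\frac{\mathbf y_{ik}}{2g}\Big)\Theta(Q_{ik})=(\bc_i+\eta w_k)\,\Theta(Q_{ik}).\]
In particular, $\sum_kQ_{ik}$ is equivalent to $P_i$. Choose a unitary $U_2$ with $FU_2=F$ that conjugates $\sum_kQ_{ik}$ to $P_i$ for every $i$. The projections $U_2Q_{ik}U_2^*$ show that $U_2\bT_1U_2^*$ surrounds $\bA$ on $P_i$, with $r=\eta$. The compression of $\bT_1$ to $F$ is unchanged, so $U=U_2U_1$ works.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Apply Lemma \ref{step}, then apply it in each of the corners given by its second conclusion, and continue in this way. Put $q=1-\frac1{4(d+1)}$. We obtain unitaries $U_m$ and decreasing projections $G_m\in\a$ with
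\[\tau(G_m)\le q^m,\qquad E(U_m\bT U_m^*)(I-G_m)=\bA(I-G_m),\qquad U_{m+1}U_m^*-I\in G_m\n G_m .\]
Thus $\|U_{m+1}-U_m\|_2\le2q^{m/2}$, and $U_m$ converges in $\|\cdot\|_2$ to a unitary $U$. For every $m$ we have $(I-G_m)U=(I-G_m)U_m$, so $E(U\bT U^*)$ agrees with $\bA$ on $I-G_m$. These projections increase to $I$.
\end{proof}

\subsection{General diagonals: a sufficient condition}

We need one more lemma, which provides tuples with a prescribed centre valued distribution.

\begin{lemma}\label{realize}
Let $\n$ be as above, let $K\subset\R^n$ be compact, and let $\Phi:C(K)\to\z$ be unital and positive. There is a commuting hermitian tuple $\bT\in\n^n$ with $\sigma(\bT)\subset K$ and $\Theta(f(\bT))=\Phi(f)$ for all $f\in C(K)$.
\end{lemma}
\begin{proof}
Write $\z=L^\infty(\Omega)$. As in Lemma \ref{kernel}, $\Phi$ is given by a measurable family $(\rho_\omega)$ of probability measures on $K$. Halving the identity repeatedly gives a copy of $L^\infty[0,1]$ in $\n$ on which $\Theta$ is the Lebesgue integral. Together with $\z$ it generates a copy of $L^\infty(\Omega\times[0,1])$, on which $\Theta$ integrates out the second variable. By the randomization lemma for kernels \cite[Lemma 3.22]{Kal}, there is a measurable $\bT:\Omega\times[0,1]\to K$ such that $\bT(\omega,\cdot)$ has distribution $\rho_\omega$ for each $\omega$.
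\end{proof}

We now return to the masa $\a$ of the factor $\m$.

\begin{theorem}\label{criterion}
Suppose that there is a kernel $\kappa$ from $\bA$ to $\bS$ such that $\n_\kappa$ has no nonzero type I summand. Then $\bA\in E(\mathcal O(\bS))$.
\end{theorem}
\begin{proof}
It is enough to find a countable partition of $I$ in $\a$ and, for each member $P$, a commuting hermitian tuple $\bT_P$ in $P\m P$, with spectrum in $\sigma(\bS)$, such that
\begin{equation}\label{piece}
E(\bT_P)=\bA P,\qquad\tau(f(\bT_P))=\tau(\kappa(f)P),\quad f\in C(\sigma(\bS)).
\end{equation}
Here the spectrum and the functional calculus are taken in $P\m P$. The sum of these tuples then has spectral measure $\nu_\bS$ and expectation $\bA$. For $P=I-P_\kappa$ we take $\bT_P=\bA P$.

Let $D$ be the diameter of $\sigma(\bS)$. Partition $P_\kappa$ into countably many nonzero projections $P\in\a$, for each of which there are $d\ge1$ and $r>0$ such that, on $P$,
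\begin{itemize}
\item $C(x)$ has rank $d$ and its nonzero eigenvalues are at least $rD$;
\item the values of $\bA$ lie in a closed ball of diameter $\eta_dr$.
\end{itemize}
Fix such a $P$. We work in the type II$_1$ algebra $\n=P\n_\kappa P$ with the masa $\a P$, and restrict all functions to $P$. Choose a linear isometry $J(x)$ of $\R^d$ onto the range of $\Pi(x)$, as a Borel function of $\Pi(x)$. The entries of $\Pi$, $J$ and $\mathbf b$ lie in $\mathcal V_\kappa P$, so they are central in $\n$.

Lemma \ref{tilt} gives measurable families $\kappa^0_x,\dots,\kappa^d_x$ of probability measures with average $\kappa_x$ and barycentres $\bA(x)+rJ(x)w_j$. Partition $P$ into projections $Q_0,\dots,Q_d$ that are equivalent in $\n$. Apply Lemma \ref{realize} in $Q_j\n Q_j$ to the map $f\mapsto\Theta(\kappa^j(f))Q_j$, and take the direct sum over $j$. We get a commuting hermitian tuple $\bT\in\n^n$ with
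\begin{equation}\label{law}
\Theta(f(\bT)Q_j)=\frac{\Theta(\kappa^j(f))}{d+1},\qquad\text{and hence}\qquad\Theta(f(\bT))=\Theta(\kappa(f)).
\end{equation}

The expression $|(1-\Pi(x))y-\mathbf b(x)|^2$ is a polynomial in $y$ with central coefficients, and it vanishes on the support of $\kappa_x$. Since $\Theta$ is linear over the centre, Eq. \eqref{law} gives $\Theta(|(1-\Pi)\bT-\mathbf b|^2)=0$. Setting $\widetilde\bT=J^t\bT$ and $\widetilde\bA=J^t\bA$, we therefore have
\[\bT=\mathbf b+J\widetilde\bT,\qquad\bA=\mathbf b+J\widetilde\bA .\]
Put $\bc=\Theta(\widetilde\bA)$. Then $|\widetilde\bA-\bc|\le\eta_dr$. Applying Eq. \eqref{law} to the coordinate functions gives $\Theta(\widetilde\bT Q_j)=(\bc+rw_j)\Theta(Q_j)$. So $\widetilde\bT$ surrounds $\widetilde\bA$, and Proposition \ref{local} yields a unitary $U\in\n$ with $E(U\widetilde\bT U^*)=\widetilde\bA$. As $\mathbf b$ and $J$ are central, $E(U\bT U^*)=\bA P$. Thus $\bT_P=U\bT U^*$ satisfies Eq. \eqref{piece}.
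\end{proof}

\subsection{The Schur-Horn and carpenter theorems}

\begin{proof}[Proof of Theorem \ref{universal}, first assertion]
By Lemma \ref{kernel}, we can choose $\kappa$ with $\mathcal V_\kappa\subset W^*(\bA)$. Then $\mathcal V_\kappa'\cap\m$ contains $\bA'\cap\m$, and hence unital copies of all matrix algebras. Being finite, it has no type I summand. So Theorem \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, sufficiency]
Let $\bA\in\mathcal K(\bS)$ and let $\kappa$ be a kernel from $\bA$ to $\bS$.

If $\bS$ is diagonalizable, almost every $\kappa_x$ is carried by the countable set of atoms of $\nu_\bS$. Then $V(x)$ is the affine hull of at most $n+1$ of these atoms, so it takes only countably many values. Hence $\mathcal V_\kappa$ is atomic and $\n_\kappa$ is a direct sum of corners of $\m$.

If $\sigma(\bS)$ lies on a line, then $V(x)$ is that line whenever it is not a point. Hence $\n_\kappa=P_\kappa\m P_\kappa$. In both cases Theorem \ref{criterion} applies.

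Finally, $W^*(\bA)$ has a single hermitian generator. So if $\a$ is large, then $\bA'\cap\m$ is of type II$_1$, and the first assertion of Theorem \ref{universal} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{carp}]
Let $\kappa_x$ be the product measure on $\{0,1\}^n$ whose $i$-th coordinate has mean $A_i(x)$. Choose a tuple $\bS$ of commuting projections with $\nu_\bS=\int\kappa_x\,d\mu(x)$. By Lemma \ref{kernel}, $\bA\prec\bS$. Since $\bS$ is diagonalizable, $\bA=E(U\bS U^*)$ for some unitary $U$.

If $\sum_iA_i\le I$, use instead the measure with mass $A_i(x)$ at the $i$-th standard basis vector and the remaining mass at $0$. The projections in $\bS$ are then mutually orthogonal.
\end{proof}

\begin{remark}\rm
Theorem \ref{carp} fails for infinite sequences. Suppose that the projections $A_1,A_2,\dots$ generate $\a$, and let $A_0=\frac12I$. By Eq. \eqref{pyth}, $P_i=A_i$ for $i\ge1$. So $P_0\in\a$, and $E(P_0)\ne A_0$.
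\end{remark}

\begin{proof}[Proof of Theorem \ref{interior}]
Put $\mathbf B=t\bA+(1-t)\tau(\bS)I$. Every affine relation among the entries of $\bS$ also holds for $\mathbf B$ and for each $E(U\bS U^*)$. Discarding redundant coordinates, we may assume that $\sigma(\bS)$ affinely spans $\R^n$, the case of scalar $\bS$ being trivial. Then the covariance $C_0$ of $\nu_\bS$ is invertible.

If $\kappa$ is a kernel from $\bA$ to $\bS$, then $\rho_x=t\kappa_x+(1-t)\nu_\bS$ is a kernel from $\mathbf B$ to $\bS$. Its covariance is at least $(1-t)C_0$. So Lemma \ref{tilt} applies to all $\rho_x$ with $d=n$, with $J$ the identity and with a single $r>0$. Take a finite partition $I=\sum_iP_i$ in $\a$ such that the values of $\mathbf B$ on each $P_i$ lie in a closed ball of diameter $\eta_nr$. Put $\bc_i=\tau(\mathbf BP_i)/\tau(P_i)$, and define densities $h_{ij}\ge0$ with sum $1$ by
\[h_{ij}\,\nu_\bS=\frac1{n+1}\int_{P_i}\rho_x^j\,d\mu(x).\]

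We use the Lyapunov theorem of Dvoretzky, Wald and Wolfowitz \cite{DWW}. It says that on a nonatomic probability space, finitely many nonnegative functions with sum $1$ can be replaced by the indicators of a partition, without changing their integrals against finitely many given integrable functions. Applied to the $h_{ij}(\bS)$ in a masa containing $\bS$, it gives a partition $\{Q_{ij}\}$ of $I$ with
\[\tau(Q_{ij})=\frac{\tau(P_i)}{n+1},\qquad\tau(\bS Q_{ij})=(\bc_i+rw_j)\,\tau(Q_{ij}).\]
After conjugating $\bS$ and the $Q_{ij}$ by a unitary, we have $\sum_jQ_{ij}=P_i$ for all $i$. Then $\bS$ surrounds $\mathbf B$ on each $P_i$. Apply Proposition \ref{local} in each $P_i\m P_i$ and add the resulting unitaries.
\end{proof}

\section{Obstructions in the remaining cases}\label{sec4}

\subsection{Fixed majorizing tuple}

In the next two lemmas, $\bS$ is a \emph{pair} of commuting hermitians, $\nu=\nu_\bS$, and $\mathcal B$ is a masa of $\m$ containing $\bS$. We write $\chi_K$ for the indicator of a set $K$.

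\begin{definition}
Let $Q\in\mathcal B$ be a projection. A \textbf{cut} of $Q$ is a projection in $\mathcal B$ of the form
\[R=Q\,\chi_{\{\ell>0\}}(\bS)+R_0,\]
where $\ell$ is a nonconstant affine function on $\R^2$ and $R_0\le Q\,\chi_{\{\ell=0\}}(\bS)$ is a projection. We require that either $R_0=0$, or the restriction of $\nu$ to $\{\ell=0\}$ is carried by one point.
\end{definition}

Given $\bT\in\mathcal O(\bS)$, say that a projection $Q'\in\m$ \emph{matches} $Q\in\mathcal B$ if $Q'$ commutes with $\bT$ and $\tau(f(\bT)Q')=\tau(f(\bS)Q)$ for all bounded Borel $f$. Cuts are useful because they can be recognized from first moments.

\begin{lemma}\label{rigid}
Suppose that $Q'$ matches $Q$ and that $R$ is a cut of $Q$. Let $R'\le Q'$ be a projection with $\tau(R')=\tau(R)$ and $\tau(\bT R')=\tau(\bS R)$. Then $R'$ matches $R$, and $Q'-R'$ matches $Q-R$.
\end{lemma}
\begin{proof}
Let $\ell_\pm$ be the positive and negative parts of $\ell$. We have
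\[\tau(\ell(\bT)R')=\tau(\ell(\bS)R)=\tau(\ell_+(\bS)Q)=\tau(\ell_+(\bT)Q').\]
That is, $\tau(\ell_+(\bT)(Q'-R'))+\tau(\ell_-(\bT)R')=0$. Both terms are nonnegative, so both vanish. It follows that
\[R'=Q'\chi_{\{\ell>0\}}(\bT)+R_0'\]
for a projection $R_0'\le Q'\chi_{\{\ell=0\}}(\bT)$, and comparing traces gives $\tau(R_0')=\tau(R_0)$. If $R_0=0$, then $R_0'=0$. Otherwise $R_0$ and $R_0'$ lie under the eigenprojections of $\bS$ and $\bT$ for the same joint eigenvalue. In both cases $R'$ matches $R$. The last assertion follows by subtraction.
\end{proof}

\begin{lemma}\label{bisect}
Suppose that $\nu$ is neither purely atomic nor carried by a line. There are disjoint Borel sets $K_0,K_1$ of positive measure such that the states
\[\tau_i(Y)=\tau(Y\chi_{K_i}(\bS))/\nu(K_i),\qquad Y\in\mathcal B,\quad i=0,1,\]
have the following property. Every projection $Q\in\mathcal B$ with $\tau_0(Q)=\tau_1(Q)=\alpha>0$ has a cut $R$ with $\tau_0(R)=\tau_1(R)\in[\alpha/3,2\alpha/3]$.
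\end{lemma}
\begin{proof}
Let $\Gamma$ be the set of atoms of $\nu$, and let $\nu_c\ne0$ be the nonatomic part of $\nu$. Once $K_0,K_1$ are chosen and $Q$ is given, we put $\rho_i(K)=\tau_i(Q\chi_K(\bS))$. This measure has mass $\alpha$ and is absolutely continuous with respect to $\nu|_{K_i}$.

\medskip
\noindent\textbf{Case 1:} there are a line $L$ with $\nu_c(L)>0$ and an atom outside $L$. In suitable affine coordinates, the atom is $0$ and $L=\{y_2=1\}$. Take $K_0=L\setminus\Gamma$ and $K_1=\{0\}$, and let $\ell_s(y)=y_1-sy_2$. The function $s\mapsto\rho_0(\ell_s>0)$ decreases continuously from $\alpha$ to $0$. So it lies in $[\alpha/3,2\alpha/3]$ on a nondegenerate interval. The sets $\{\ell_s=0\}\setminus\{0\}$ are disjoint, so one of them, with $s$ in that interval, is $\nu$-null. Since $\mathcal B$ is diffuse, it contains a projection $R_0\le Q\chi_{\{0\}}(\bS)$ with $\tau_1(R_0)=\rho_0(\ell_s>0)$. The cut given by $\ell_s$ and $R_0$ is as required.

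\medskip
\noindent\textbf{Case 2:} there is no such line and atom. We choose disjoint compact convex sets $C_0,C_1$ of positive $\nu_c$-measure as follows.
\begin{itemize}
\item If $\nu_c$ charges no line, take two discs.
\item If $\nu_c$ charges distinct lines $L_0,L_1$, take segments $C_i\subset L_i\setminus L_{1-i}$.
\item If $\nu_c$ charges exactly one line $L$, then $\nu$ has mass but no atoms outside $L$. Take a segment $C_0\subset L$ and a disc $C_1$ missing $L$.
\end{itemize}
In each situation, a line meeting both $C_0$ and $C_1$ meets their union in a $\nu_c$-null set. Put $K_i=C_i\setminus\Gamma$.

By the ham sandwich theorem, there is a line $\{\ell=0\}$ such that each of its open sides has measure at most $\alpha/2$ for both $\rho_0$ and $\rho_1$. (This form for general measures follows from the absolutely continuous case \cite{StoTuk} by mollifying and taking a limit of bisecting lines.) The line must meet both convex sets $C_i$, so it is null for both $\rho_i$. Hence $R=Q\chi_{\{\ell>0\}}(\bS)$ satisfies $\tau_0(R)=\tau_1(R)=\alpha/2$.
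\end{proof}

We now iterate these cuts. Repeated simultaneous bisection is familiar from the localization method in convex geometry \cite{PayWei,LovSim}.

\medskip

\begin{proof}[Proof of Theorem \ref{main}, necessity]
Suppose that none of the three conditions holds. We construct a doubly stochastic map $\Delta:\m\to\a$ with $\Delta(\bS)\notin E(\mathcal O(\bS))$.

\medskip
\noindent\textbf{Step 1: reduction to pairs.} Let $\nu_c\neq0$ be the nonatomic part of $\nu_\bS$. By Fubini's theorem, almost every linear map $\Lambda:\R^n\to\R^2$ satisfies $(\nu_c\times\nu_c)\{(y,y'):\Lambda y=\Lambda y'\}=0$. For such $\Lambda$, the image of $\nu_c$ is nonatomic. Almost every $\Lambda$ also keeps three given non-collinear points of $\sigma(\bS)$ non-collinear. So for some $\Lambda$, the pair $\Lambda\bS$ again fails the first two conditions. If $\Delta(\bS)=E(\bT)$ with $\bT\in\mathcal O(\bS)$, then $\Delta(\Lambda\bS)=E(\Lambda\bT)$ with $\Lambda\bT\in\mathcal O(\Lambda\bS)$. We may therefore assume that $n=2$.

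\medskip
\noindent\textbf{Step 2: a corner of the masa.} As $\a$ is not large, there is a hermitian $H\in\a$ such that $\n=\{H\}'\cap\m$ has a summand of type I$_k$ for some finite $k$. On this summand, the centre valued trace of a projection takes values in $\frac1k\mathbb Z$. Among the nonzero projections of $\a$ in the summand, choose $P_0$ with $\|\Theta(P_0)\|$ minimal. Every subprojection of $P_0$ in $\a$ is then $P_0$ times a central projection, since otherwise a central piece of it would contradict minimality. So the masa $\a P_0$ of $P_0\n P_0$ is central, and $P_0\n P_0=\a P_0$. Consequently
\begin{equation}\label{corner}
\{H\}'\cap P\m P=\a P\qquad\text{for every projection }P\le P_0\text{ in }\a .
\end{equation}
For such $P$, the algebra $W^*(H)P$ is diffuse, because a minimal projection would give an abelian corner of $\m$.

\medskip
\noindent\textbf{Step 3: the map $\Delta$.} Using Lemma \ref{bisect}, define projections $Q_s\in\mathcal B$ for finite binary words $s$. Start with $Q_\emptyset=I$, let $Q_{s0}$ be the cut of $Q_s$ given by the lemma, and let $Q_{s1}=Q_s-Q_{s0}$. Then
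\[0<\tau_0(Q_s)=\tau_1(Q_s)\le(2/3)^{|s|}.\]
Let $\mathcal D$ be the von Neumann algebra generated by the $Q_s$. The normal states $\tau_0$ and $\tau_1$ agree on $\mathcal D$. They vanish on its minimal projections, since each of these lies under some $Q_s$ of every length. So there is a projection $G\in\mathcal D$ such that $\mathcal DG$ is diffuse, $\tau_0(G)>0$ and $\tau(G)\le\tau(P_0)$.

Choose $P\le P_0$ in $\a$ with $\tau(P)=\tau(G)$. The abelian algebras $\mathcal DG$ and $W^*(H)P$ are diffuse and countably generated, so there is a trace preserving isomorphism between them. Also, $\mathcal D(I-G)$ embeds in the diffuse algebra $\a(I-P)$ in a trace preserving way. Together these give a unital trace preserving embedding $\pi:\mathcal D\to\a$ with $\pi(\mathcal DG)=W^*(H)P$. Put $\Delta=\pi\circ E_{\mathcal D}$, where $E_{\mathcal D}$ is the trace preserving expectation onto $\mathcal D$.

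\medskip
\noindent\textbf{Step 4: the contradiction.} Suppose that $\bT\in\mathcal O(\bS)$ and $E(\bT)=\Delta(\bS)$. For every projection $Q\in\mathcal D$,
\[\tau(\bT\pi(Q))=\tau(\Delta(\bS)\pi(Q))=\tau(E_{\mathcal D}(\bS)Q)=\tau(\bS Q).\]
By Lemma \ref{rigid} and induction, $\pi(Q_s)$ matches $Q_s$ for all $s$. The span of the $Q_s$ is weak* dense in $\mathcal D$. Hence $\bT$ commutes with $\pi(\mathcal D)$, and $P=\pi(G)$ matches $G$.

By Eq. \eqref{corner}, the entries of $\bT P$ lie in $\a$. Thus $\bT P=E(\bT)P=\pi(E_{\mathcal D}(\bS G))$, and
\[\|S_lG\|_2=\|T_lP\|_2=\|E_{\mathcal D}(S_lG)\|_2,\qquad l=1,2 .\]
So $S_1G$ and $S_2G$ lie in $\mathcal D$, and therefore so does $Y=\chi_{K_0}(\bS)G$. But $\tau_0(Y)=\tau_0(G)>0$ and $\tau_1(Y)=0$, although the two states agree on $\mathcal D$.
\end{proof}

\subsection{Fixed diagonal}

\begin{proof}[Proof of Theorem \ref{universal}, converse]
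Let $n\ge2$, let $\m$ have separable predual, and suppose that $\n=\bA'\cap\m$ has a summand of type I$_k$. The operators $\partial_i\xi=A_i\xi-\xi A_i$ on $L^2(\m)$ are commuting hermitians. By separability, their joint spectral resolution has the same null sets as some finite measure $\gamma$ on $\R^n$. By Fubini's theorem, $\gamma(u^\perp\setminus\{0\})=0$ for almost every $u\in\R^n$. For such $u$ we have $\ker\sum_iu_i\partial_i=\bigcap_i\ker\partial_i$, so the relative commutant of $\sum_iu_iA_i$ is $\n$.

The problem is invariant under invertible affine maps of $\R^n$. Since $n\ge2$, we may therefore assume that
\[\{A_1\}'\cap\m=\n,\qquad\frac1{3k}\le A_n\le\frac2{3k}.\]
Let $\kappa_x$ give mass $A_n(x)$ to the point $(A_1(x),\dots,A_{n-1}(x),1)$, and the remaining mass to $(A_1(x),\dots,A_{n-1}(x),0)$. Choose $\bS$ with $\nu_\bS=\int\kappa_x\,d\mu(x)$. By Lemma \ref{kernel}, $\bA\prec\bS$.

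Suppose that $\bT\in\mathcal O(\bS)$ and $E(\bT)=\bA$. Then $T_1=A_1$ by Eq. \eqref{pyth}. So $T_n$ is a projection in $\n$. Since $A_n$ is central in $\n$, its centre valued trace is $\Theta(T_n)=\Theta(E(T_n))=A_n$. This is impossible on the type I$_k$ summand, where the trace of a projection takes values in $\frac1k\mathbb Z$.
\end{proof}

We close by saying what is not decided here. If $\a$ and $\bS$ satisfy none of the conditions of Theorem \ref{main}, we do not have a test for whether an individual tuple in $\mathcal K(\bS)$, not covered by Theorems \ref{interior} and \ref{criterion}, is a diagonal. Any such test must contain a solution of the multivariable Schur-Horn problem for matrices.

To see this, let $H$ be a hermitian generator of a masa in a type II$_1$ factor $\m_0$. Put $\m=M_k(\C)\otimes\m_0$, and let $\a$ consist of the diagonal matrices over $W^*(H)$. Let $\mathbf s$ be a tuple of commuting hermitian $k\times k$ matrices, and let $\mathbf a$ be a tuple of real diagonal ones. Then $(\mathbf a\otimes I,I\otimes H)$ is a diagonal of $(\mathbf s\otimes I,I\otimes H)$ if and only if $\mathbf a$ is the diagonal of a unitary conjugate of $\mathbf s$. One direction is clear. For the other, Eq. \eqref{pyth} shows that the last entry of a solution is $I\otimes H$. The remaining entries are then matrix valued functions of $H$, which at almost every point have the joint spectral measure of $\mathbf s$ and the diagonal $\mathbf a$. For this matrix problem, majorization is insufficient already when $k=3$ \cite{Arv}.

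\end{document}
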